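\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cn}{\|c\|_\infty}
\newcommand{\an}{\hat\alpha_n}
\newcommand{\bn}{\hat\beta_n}
\DeclareMathOperator{\osc}{osc}

\title{Sample Complexity of Sinkhorn Divergences from a Single Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Genevay, Chizat, Bach, Cuturi and Peyr\'e proved that the entropy-regularized transport cost between two measures can be estimated from $n$ samples at rate $1/\sqrt n$ in any dimension. Their proof and its later simplifications work on the dual problem, and must control the optimizers of its empirical version. We give a short primal proof. We \emph{(i)} feed the sample to the optimal plan of the population problem, \emph{(ii)} repair the other marginal with one rejection step, which cannot increase mutual information, and \emph{(iii)} bound the probability of rejection by the standard deviation of an i.i.d.\ average. This gives the full theorem for every regularization strength, with explicit constants that are free of the dimension, and for any bounded cost.
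\end{abstract}

\section{Introduction}

The optimal transport (OT) cost between empirical measures approaches its population value at a rate that deteriorates quickly with the dimension \citep{dudley}. Entropic regularization, first adopted in machine learning for computational reasons \citep{cuturi}, removes this obstacle. The main result of \citet[Theorem~3]{genevay} is that, for measures $\alpha,\beta$ on bounded sets $\Xx,\Yy\subset\RR^d$ and a $\mathcal C^\infty$, $L$-Lipschitz cost $c$, the regularized cost $W_\eps$ satisfies
\begin{equation}\label{target}
\EE\big|W_\eps(\alpha,\beta)-W_\eps(\an,\bn)\big|
=O\left(\frac{e^{\kappa/\eps}}{\sqrt n}\Big(1+\frac1{\eps^{\lfloor d/2\rfloor}}\Big)\right),
\qquad \kappa=2L|\Xx|+\cn .
\end{equation}
The implied constant depends only on $d$, the diameters $|\Xx|,|\Yy|$, and the sup norms of the derivatives of $c$ of orders $0$ to $\lfloor d/2\rfloor$. Their proof bounds high-order derivatives of the dual potentials, places the potentials in a Sobolev ball, and uses the Rademacher complexity of that ball.

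This argument has been improved several times. \citet{mena} removed the exponential factor for the quadratic cost, still using smoothness and empirical processes. \citet{rigollet} dispensed with both tools by exploiting the strong concavity of the empirical dual objective. The simplest proof we know of is that of \citet{stromme}, extended by \citet{gns}, for which plain concavity suffices. It solves the population and the empirical dual problems, bounds both pairs of potentials, and compares them through the gradient of the empirical objective. It then estimates the second moment of this gradient, and controls the fluctuations of the value by a separate variance bound.

On the primal side, \citet{eckstein} showed that the marginals of a plan can be modified without increasing its entropy penalty, thanks to the data processing inequality. Used directly, their \emph{shadow} construction pays the Wasserstein distance between $\alpha$ and $\an$, and so inherits the curse of dimensionality.

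\paragraph{Contributions.}
We show that the primal route does prove \eqref{target}, provided that one repairs the marginal that was \emph{not} sampled. Regard the optimal plan between $\alpha$ and $\beta$ as a Markov kernel. The measure $\an$ may be singular with respect to $\alpha$, but its image under this kernel is within $O(1/\sqrt n)$ of $\beta$ in total variation. Redrawing the output with that small probability gives an exact coupling of $\an$ and $\beta$, and this coupling is nearly optimal (Proposition~\ref{prop}).

The problem obtained by sampling a marginal therefore never has to be solved. The proof involves no dual objective, no gradient, no comparison between two pairs of potentials, and no variance other than that of an i.i.d.\ average. It consists of Lemma~\ref{lem}, Proposition~\ref{prop} and the few lines that deduce Theorem~\ref{thm}. Section~\ref{sec:ref}, which is not needed for \eqref{target}, recovers two later refinements from the same coupling.

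The ingredients have precedents. That the marginal defect of the population plan is a centered sample mean is the key observation of \citet{rigollet}, for whom it is the dual gradient. In information theory, estimates of this kind are called soft covering \citep[see][]{cuff}. The rejection step is the classical maximal coupling. It produces a shadow, in the sense of \citet{eckstein}, for the discrete metric, and it is a one-sided form of the rounding procedure of \citet{altschuler}. We sample one marginal at a time, as \citet{mena} do. Our contribution is to combine these into a direct proof.

\paragraph{Notations.}
Throughout, $\alpha$ and $\beta$ are probability measures on measurable spaces $\Xx$ and $\Yy$, the cost $c:\Xx\times\Yy\to\RR$ is bounded and measurable, and $\eps>0$. We write $f\beta$ for the measure with density $f$ with respect to $\beta$, and set
\[
\Delta=\sup_{x,x',y,y'}\big\{c(x,y')+c(x',y)-c(x,y)-c(x',y')\big\},
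\qquad K=e^{\Delta/\eps}.
\]
These constants do not change when the two spaces are exchanged. One always has $0\le\Delta\le4\cn$. If $c$ is $L$-Lipschitz in $x$ on a set $\Xx\subset\RR^d$ of diameter $|\Xx|$, then also $\Delta\le2L|\Xx|$.

\section{Reminders on Regularized Transport}

The relative entropy of two probability measures is $H(P\mid Q)=\int\log\frac{\mathrm dP}{\mathrm dQ}\dd P$, or $+\infty$ if $P\not\ll Q$. The mutual information $I(X;Z)$ is the relative entropy of the law of $(X,Z)$ with respect to the product of its marginals. In these terms, the cost studied by \citet{genevay} is
\begin{equation}\label{def}
W_\eps(\alpha,\beta)=\inf_{X\sim\alpha,\;Z\sim\beta}\big\{\EE\,c(X,Z)+\eps I(X;Z)\big\},
\end{equation}
where the infimum runs over all couplings. We use two textbook consequences of Jensen's inequality \citep[see][]{polyanskiy}. The first is that $H\ge0$. The second is the \emph{data processing inequality}: if the conditional law of $Z$ given $(X,Y)$ depends only on $Y$, then $I(X;Z)\le I(X;Y)$.

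We also use the classical existence of Sinkhorn potentials \citep[see][]{dimarino}. There are bounded measurable functions $u,v$ such that
\[
p(x,y)=\exp\Big(\frac{u(x)+v(y)-c(x,y)}{\eps}\Big)
\]
satisfies
\begin{equation}\label{marg}
\int p(x,y)\dd\beta(y)=1\ \text{ for every }x,
\qquad
\int p(x,y)\dd\alpha(x)=1\ \text{ for every }y.
\end{equation}
All the proofs of sample complexity cited above start from this fact, and the appendix recalls a short proof of it. By moving a constant from $v$ to $u$, we may assume that $\int e^{v/\eps}\dd\beta=1$.

\section{Properties of the Sinkhorn Density}

No regularity of $u$, $v$ or $p$ is required. The following bounds, which do not depend on $\alpha$ and $\beta$, are enough.

\begin{lem}\label{lem}
For all $x,y,y'$, one has $\ p(x,y)\le K\,p(x,y')$, $\ p(x,y)\le K\ $ and $\ |u(x)|\le\cn$.
\end{lem}

\begin{proof}
The potentials cancel in a cross ratio, so
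\begin{equation}\label{cross}
p(x,y)\,p(x',y')\le K\,p(x,y')\,p(x',y).
\end{equation}
By \eqref{marg}, integrating $x'$ against $\alpha$ gives the first bound, and then integrating $y'$ against $\beta$ gives the second. Finally, $e^{-u(x)/\eps}=\int e^{-c(x,y)/\eps}e^{v(y)/\eps}\dd\beta(y)$ is an average of values of $e^{-c/\eps}$.
\end{proof}

\section{Estimation from Samples}

Let $X_1,\dots,X_n\sim\alpha$ and $Y_1,\dots,Y_n\sim\beta$ be independent, with empirical measures $\an$ and $\bn$. The estimator $W_\eps(\an,\bn)$ is defined by \eqref{def}.\footnote{The display preceding Theorem~3 of \citet{genevay} writes the empirical dual with the $n$ pairs $(X_i,Y_i)$ only. We follow their definition of $W_\eps$, in which $\an\otimes\bn$ charges all pairs $(X_i,Y_j)$.}

\begin{thm}\label{thm}
For every bounded measurable cost, every $\eps>0$ and every $n\ge1$,
\[
\EE\big|W_\eps(\alpha,\beta)-W_\eps(\an,\bn)\big|
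\le\frac{2\cn+\Delta\sqrt{e^{\Delta/\eps}-1}}{\sqrt n}.
\]
In particular, if $\Xx\subset\RR^d$ is bounded and $c$ is $L$-Lipschitz, then
\[
\EE\big|W_\eps(\alpha,\beta)-W_\eps(\an,\bn)\big|\le 6\,\cn\,\frac{e^{L|\Xx|/\eps}}{\sqrt n}.
\]
\end{thm}

Since $L|\Xx|\le\kappa/2$, this implies \eqref{target} for all $\eps>0$. It therefore covers both regimes singled out by \citet{genevay}. As $\eps\to0$, the exponent is at most half of theirs and the power of $1/\eps$ is absent. As $\eps\to\infty$, the bound is $O(1/\sqrt n)$ uniformly in $\eps$.

The theorem follows from a deterministic estimate, which describes what happens when $\alpha$ is replaced by an arbitrary measure $\mu$. In its statement, $u,v,p$ are still those of the pair $(\alpha,\beta)$.

\begin{prop}\label{prop}
Let $\mu$ be a probability measure on $\Xx$, and let $r(y)=\int p(x,y)\dd\mu(x)$. Then
\[
0\;\le\;W_\eps(\mu,\beta)-\int u\dd\mu-\int v\dd\beta\;\le\;\frac\Delta2\int|r-1|\dd\beta .
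\]
\end{prop}

\begin{proof}
By \eqref{marg}, $Q=p\,(\mu\otimes\beta)$ is a probability measure with marginals $\mu$ and $r\beta$. Substituting $c=u+v-\eps\log p$ in \eqref{def} shows that the middle term is $\eps$ times the infimum, over $X\sim\mu$ and $Z\sim\beta$, of
\begin{equation}\label{gap}
I(X;Z)-\EE\log p(X,Z)=H\big(\mathrm{law}(X,Z)\mid Q\big)\ge0 .
\end{equation}
This proves the lower bound.

For the upper bound, draw $(X,Y)\sim Q$. With probability $\min(1,1/r(Y))$, keep $Z=Y$. Otherwise reject $Y$, and draw $Z$ afresh from the law proportional to $(1-r)_+\beta$. Since $\int r\dd\beta=1$, the probability of rejection is
\[
\tau=\int(r-1)_+\dd\beta=\int(1-r)_+\dd\beta=\frac12\int|r-1|\dd\beta
\]
(if $\tau=0$, simply $Z=Y$). Hence $Z$ has law $\min(r,1)\beta+(1-r)_+\beta=\beta$. The rule producing $Z$ does not look at $X$, so data processing gives
\[
I(X;Z)\le I(X;Y)=\EE\log p(X,Y)-H(r\beta\mid\beta)\le\EE\log p(X,Y).
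\]
For this coupling, \eqref{gap} is thus at most
\[
\EE\log\frac{p(X,Y)}{p(X,Z)}\le\tau\log K=\frac{\tau\Delta}{\eps},
\]
because the ratio equals $1$ unless $Y$ is rejected, and never exceeds $K$ by Lemma~\ref{lem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
For $\mu=\alpha$ we have $r=1$, so Proposition~\ref{prop} gives $W_\eps(\alpha,\beta)=\int u\dd\alpha+\int v\dd\beta$. For $\mu=\an$ it then gives
\begin{equation}\label{pathwise}
\big|W_\eps(\an,\beta)-W_\eps(\alpha,\beta)\big|
\le\Big|\frac1n\sum_{i=1}^nu(X_i)-\int u\dd\alpha\Big|
+\frac\Delta2\int\Big|\frac1n\sum_{i=1}^np(X_i,y)-1\Big|\dd\beta(y).
\end{equation}
Both absolute values on the right contain a centered i.i.d.\ average. By Lemma~\ref{lem}, the variance of $u(X_i)$ is at most $\cn^2$. The variable $p(X_i,y)$ has mean $1$ and lies in $[0,K]$, so its variance is at most $K-1$. Therefore
\[
\EE\big|W_\eps(\an,\beta)-W_\eps(\alpha,\beta)\big|\le\frac{\cn+\frac\Delta2\sqrt{K-1}}{\sqrt n}.
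\]
This holds for every pair of measures, and also with the two spaces exchanged. Conditionally on $X_1,\dots,X_n$, the same bound thus applies to $|W_\eps(\an,\bn)-W_\eps(\an,\beta)|$. Adding the two bounds proves the first claim. The second follows from $\Delta\le4\cn$ and $\sqrt K\le e^{L|\Xx|/\eps}$.
\end{proof}

The concentration bound of \citet[Corollary~1]{genevay} follows as well, with a deviation term that no longer depends on $\eps$.

\begin{cor}
For $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\big|W_\eps(\alpha,\beta)-W_\eps(\an,\bn)\big|
\le\frac{2\cn+\Delta\sqrt{K-1}}{\sqrt n}+2\cn\sqrt{\frac{\log(1/\delta)}n}.
\]
\end{cor}

\begin{proof}
Let $\mu,\mu'$ be the empirical measures of two $n$-tuples that differ in one point, and let $u$ be the potential of a pair $(\mu',\nu)$. Proposition~\ref{prop} and Lemma~\ref{lem} give
\[
W_\eps(\mu,\nu)-W_\eps(\mu',\nu)\ge\int u\dd(\mu-\mu')\ge-\frac{2\cn}n .
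\]
By symmetry, changing any one of the $2n$ sample points changes $F=|W_\eps(\alpha,\beta)-W_\eps(\an,\bn)|$ by at most $2\cn/n$. The bounded differences inequality \citep{mcdiarmid} yields $\mathbb P(F>\EE F+t)\le\exp\big(-nt^2/(4\cn^2)\big)$, and Theorem~\ref{thm} bounds $\EE F$.
\end{proof}

\section{Refinements from the Same Coupling}\label{sec:ref}

The dual proofs give more than \eqref{target}, and two of their improvements carry over in a few lines. The first is a polynomial dependence on $1/\eps$ for Lipschitz costs, as in \citet[Theorem~2]{stromme}. The covering estimate in the proof is his.

\begin{cor}
Suppose that $\Xx\subset\RR^d$, that $c$ is $L$-Lipschitz in $x$, and that $\Xx$ is partitioned into $N$ measurable cells of diameter at most $\eps/L$. Then
\[
\EE\big|W_\eps(\alpha,\beta)-W_\eps(\an,\bn)\big|\le\frac{2\cn+e\,\Delta\sqrt N}{\sqrt n}.
\]
A grid gives such a partition with $N\le(1+\sqrt d\,L|\Xx|/\eps)^d$.
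\end{cor}

\begin{proof}
If $x,x'$ lie in the same cell $A$, then \eqref{cross} holds with $e^2$ in place of $K$. Integrating $y'$ against $\beta$, and $x'$ over $A$ against $\alpha$, gives $\alpha(A)\,p(x,y)\le e^2$. Since $p$ has integral $\alpha(A)$ over $A\times\Yy$, each cell contributes at most $e^2$ to $\iint p^2\dd\alpha\dd\beta$. This integral is therefore at most $e^2N$, whatever the two marginals. By the Cauchy--Schwarz inequality, the last integral in \eqref{pathwise} has expectation at most $e\sqrt{N/n}$. So $e\sqrt N$ can replace $\sqrt{K-1}$ in both halves of the proof of Theorem~\ref{thm}.
\end{proof}

The second improvement is that the bias has order $1/n$ \citep{rigollet,delbarrio}. It can be read off the coupling of Proposition~\ref{prop}, without strong concavity.

\begin{cor}
For every bounded measurable cost,
\[
0\le\EE\,W_\eps(\an,\bn)-W_\eps(\alpha,\beta)\le\frac{2\eps K(K-1)}n .
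\]
\end{cor}

\begin{proof}
Keep the notation of Proposition~\ref{prop}. If $\tau>0$, the density of $(X,Z)$ with respect to $\mu\otimes\beta$ is
\[
q(x,y)=\frac{p(x,y)}{\max(1,r(y))}+a(x)\,(1-r(y))_+,
\qquad
a(x)=\frac1\tau\int\frac{p(x,y')}{r(y')}\,(r(y')-1)_+\dd\beta(y').
\]
Here $\int a\dd\mu=1$, and $a(x)\le\sup_{y'}p(x,y')\le Kp(x,y)$ by Lemma~\ref{lem}. Treating the cases $r(y)\ge1$ and $r(y)<1$ separately, we find $|q/p-1|\le K|r-1|$ and $\int|q-p|\dd\mu=|r-1|$. Since $\log t\le t-1$,
\[
H\big(\mathrm{law}(X,Z)\mid Q\big)\le\iint\frac{(q-p)^2}{p}\dd\mu\dd\beta\le K\int(r-1)^2\dd\beta .
\]
If $\tau=0$, the entropy vanishes and the final bound still holds. For $\mu=\an$, this bound has expectation at most $K(K-1)/n$, while $\int u\dd(\an-\alpha)$ has mean zero. By \eqref{gap},
\[
0\le\EE\,W_\eps(\an,\beta)-W_\eps(\alpha,\beta)\le\frac{\eps K(K-1)}n .
\]
The second marginal is handled by conditioning, as before.
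\end{proof}

\section{Conclusion}

The parametric rate for regularized OT has a simple cause. The population plan, applied to a sample, misses its target marginal only by the error of an i.i.d.\ average, and correcting that error adds no mutual information. Smoothness and dimension play no role. Boundedness of the cost does, since it limits the price of a rejection. It would be interesting to know whether a weighted rejection step gives an equally short proof for the subgaussian measures of \citet{mena}.

\section*{Appendix}

For completeness, we recall the standard contraction argument behind \eqref{marg}, in the spirit of \citet{birkhoff} and \citet{franklin}. The constant $\Delta/\eps$ is Birkhoff's projective diameter of the kernel $e^{-c/\eps}$.

\begin{proof}[Existence of potentials]
For bounded measurable $u$ and $v$, set
\[
Tv(x)=-\eps\log\int e^{(v(y)-c(x,y))/\eps}\dd\beta(y),
\qquad
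Su(y)=-\eps\log\int e^{(u(x)-c(x,y))/\eps}\dd\alpha(x).
\]
For bounded $h$, we have $\frac{\mathrm d}{\mathrm dt}T(v+th)(x)=-\int h\dd P_{t,x}$, where $P_{t,x}$ is the probability measure proportional to $e^{(v+th-c(x,\cdot))/\eps}\beta$. The density of $P_{t,x}$ with respect to $P_{t,x'}$ has mean one and varies by a factor of at most $K$, so $P_{t,x}\ge P_{t,x'}/K$. Writing $\osc h=\sup h-\inf h$ and integrating over $t\in[0,1]$, we obtain
\[
\osc\big(T(v+h)-Tv\big)\le(1-1/K)\osc h .
\]
The same holds for $S$. Thus $ST$ is a contraction of the Banach space of bounded measurable functions modulo constants, normed by $\osc$, and there are $v$ and $\lambda\in\RR$ with $STv=v+\lambda$. With $u=Tv$, the two integrals in \eqref{marg} are identically $1$ and $e^{-\lambda/\eps}$. Fubini's theorem forces $\lambda=0$.
\end{proof}

This also settles measurability. With $v_k=(ST)^k0$, the contraction and Proposition~\ref{prop} give $W_\eps(\alpha,\beta)=\lim_k\big(\int Tv_k\dd\alpha+\int v_k\dd\beta\big)$. When one or both marginals are empirical, each term of this sequence is a measurable function of the sample, and hence so is the limit.

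\end{document}
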